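\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}[1]{\,\mathrm{d}#1}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Of}{\Omega^f_\e}
\newcommand{\Os}{\Omega^s_\e}
\newcommand{\Ge}{\Gamma_\e}
\newcommand{\tf}{\theta^f_\e}
\newcommand{\ts}{\theta^s_\e}
\newcommand{\T}{\mathcal{T}_\e}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}
\newcommand{\uBC}{u_{BC}}
\newcommand{\um}{u_{\mathrm{motion}}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

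\title{Homogenization of a Fluid-Heat System in a Thin, Rough Layer\\ From Energy Estimates Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freudenberg and Eden derived an effective interface model for Stokes flow with temperature-dependent viscosity in a thin, rough layer that exchanges heat with a solid. We give a short, self-contained proof of their homogenization theorem. It needs no $L^\infty$ bound for the temperature, no extension or Bogovskii operators for the rough domains, no strong two-scale compactness theorem, and no two-pressure system. Instead, we average over the flat strip below the roughness. Poincar\'e's and Ne\v{c}as's inequalities on a single cell show that temperature and scaled pressure are close to their averages. The advection term is then controlled by a planar div-curl estimate, which we prove in a few lines. The argument also covers square-integrable data and viscosities that are only continuous.
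\end{abstract}

\section{Introduction}
In a grinding process, coolant is dragged through the narrow gap between a rough wheel and a workpiece. The coolant carries heat away, and the heat in turn changes its viscosity. Freudenberg and Eden \cite{FE} studied an idealization in which the height of the gap and the period of the roughness both equal $\e\ll1$. Their main result \cite[Proposition~3 and Theorem~4]{FE} describes the limit $\e\to0$: the heat equation in the solid is coupled to an advection-diffusion equation and a Darcy law on a flat interface.

Mathematically, the problem combines homogenization with dimension reduction. For constant viscosity, the flow equation goes back to Bayada and Chambat \cite{BC}. Two-scale convergence for periodic thin layers was developed in \cite{NJ}, and heat transfer across rough interfaces was treated in \cite{DJO}. The difficulty of the coupled problem is that both nonlinear terms require strong convergence of the fluid temperature. This calls for a bound on its time derivative, although the energy estimate bounds the advecting velocity only in $L^2$.

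In \cite{FE}, this bound comes from a uniform $L^\infty$ estimate for the temperature, which rests on De Giorgi's method, extension operators, and an embedding with explicit dependence on $\e$. Strong convergence is then taken from a compactness theorem of Gahn and Neuss-Radu \cite{GN}. The pressure is treated with the Bogovskii operator and the two-pressure decomposition of Fabricius and Gahn \cite{FG}. The later work of Gahn and Revnic \cite{GRev} on thicker perforated layers also uses an $L^\infty$ estimate and a Bogovskii operator. Pan and Wang \cite{PW} obtain a Darcy law with temperature-dependent viscosity in a different regime, without advection of heat. We know of no proof of the theorem of \cite{FE} other than the original one.

Our proof uses none of these results. Its starting point is that the fluid domain contains a flat strip, over which one can average vertically. The average is used three times.
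\begin{itemize}
\item \emph{Pressure.} Ne\v{c}as's inequality on the reference cell compares the pressure with its average. The same inequality on the interface bounds the average (Lemma~\ref{lem:pressure}).
\item \emph{Advection.} The vertically integrated velocity is divergence-free on a domain of dimension at most two. There, an $L^2$ bound on the velocity is enough to bound the advection term (Lemmas~\ref{lem:wente} and~\ref{lem:time}). This replaces the $L^\infty$ estimate.
\item \emph{Compactness.} The heat content above a point of the interface is regular in time, and the average is regular in space. Their inner product therefore converges, and up to a small error it is the squared norm of the temperature (Proposition~\ref{pro:limit}).
\end{itemize}

The individual devices have a history. Lemma~\ref{lem:wente} is a form of Wente's inequality \cite{W}, and the Fourier approach to it is due to Tartar \cite{T}. Splitting a function into a vertical mean and a remainder is classical in thin domains \cite{RS}, and \cite{GN} applies a vertical mean after extending to the full layer. Related decompositions of the pressure appear in \cite{CLS}. Pairing compactness in time with regularity in space is a known variant of the Aubin--Lions argument; see \cite{M}. We use periodic unfolding \cite{CDG,NJ} as a change of variables. The energy estimates, the fixed-point scheme, and the oscillating test functions are standard and follow \cite{FE}. Our contribution is the way these devices combine to make the heavier tools unnecessary.

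The text is organized as follows. Section~\ref{sec:setup} introduces the geometry, the model, and the assumptions. Section~\ref{sec:micro} contains the estimates and the existence of microscopic solutions. In Section~\ref{sec:hom}, we pass to the limit; the effective model is stated in Theorem~\ref{thm:main}.

\section{Problem formulation and assumptions}\label{sec:setup}
\subsection{Description of the geometry}
Let $d\in\{2,3\}$, $S=(0,T)$, and $\Omega=\Sigma\times(0,H)$, where $\Sigma\subset\R^{d-1}$ is an open box with integer corners. We write $x=(\tx,x_d)$ and identify $\Sigma$ with $\Sigma\times\{0\}$. Its boundary is partitioned into measurable sets $\Sin$ and $\Sout$. Throughout, $1/\e$ is an integer and $2\e<H$.

Put $Y'=(0,1)^{d-1}$. The fluid cell $Z\subset Y'\times(0,1)$ and the solid cell $Z^s=(Y'\times(0,2))\setminus\overline Z$ are connected Lipschitz domains. We assume that
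\[
Y'\times(0,\gamma_0)\subset Z\quad\text{for some }\gamma_0\in(0,1],
\]
and that the faces $F_i=\partial Z\cap\{y_i=0\}$ satisfy $F_i+e_i=\partial Z\cap\{y_i=1\}$ for $i<d$. The reference interface is $\Gamma=\partial Z\cap\partial Z^s$, and $\Gamma_d=\Gamma\cup(Y'\times\{0\})$. The space $H^1_\#(Z)$ consists of the functions in $H^1(Z)$ whose traces on $F_i$ and $F_i+e_i$ agree for all $i<d$. We extend such functions periodically.

The fluid layer $\Of$ is the interior of the union of the cells $\e(\overline Z+k)\subset\overline\Omega$ with $k\in\mathbb Z^{d-1}\times\{0\}$. The solid is $\Os=\Omega\setminus\overline{\Of}$, with indicator function $\chi_\e$. Both domains are assumed to be Lipschitz. Up to a null set, their interface $\Ge$ is the union of the sets $\e(\Gamma+k)$. This covers the geometry of \cite{FE}.\footnote{There, $Z^s$ is Lipschitz because below height $2$ it agrees locally with translates of $\e^{-1}\Os$. It is connected because the solid part of the unit cube is either empty or connected and attached to the top face.}

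We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$. In the layer, we use
\[
(\varphi,\psi)_\e=\frac1\e\int_{\Of}\varphi\psi\di x,\qquad
\|\varphi\|_\e^2=(\varphi,\varphi)_\e,\qquad
\|\varphi\|_{1,\e}^2=\|\varphi\|_\e^2+\|\nabla\varphi\|_\e^2 .
\]
A function $\psi$ on $\Sigma$ is also regarded as a function of $x$ independent of $x_d$; then $\|\psi\|_\e\le\|\psi\|_\Sigma$. Vectors in $\R^{d-1}$ are identified with horizontal vectors in $\R^d$. Constants $C$ do not depend on $\e$, on $t$, or on the solution.

\subsection{The micro model}
Let $\Theta_\e$ be the space of pairs $(\varphi,\psi)\in H^1(\Os)\times H^1(\Of)$ such that $\psi=0$ on the part of $\partial\Of$ in $\Sin\times(0,\e)$. A \emph{weak solution} consists of a temperature, a velocity, and a pressure,
\begin{gather*}
\theta_\e=(\ts,\tf)\in L^2(S;\Theta_\e)\cap H^1(S;\Theta_\e'),\\
u_\e\in L^\infty(S;H^1(\Of)^d),\qquad p_\e\in L^\infty(S;L^2(\Of)),
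\end{gather*}
with the following properties for almost every $t$. The temperature satisfies $\theta_\e(0)=\theta_{\e,0}$ and
\begin{multline}\label{eq:heat}
\langle\partial_t\ts,\varphi\rangle+\tfrac1\e\langle\partial_t\tf,\psi\rangle
+\kappa^s(\nabla\ts,\nabla\varphi)_{\Os}+\kappa^f(\nabla\tf,\nabla\psi)_\e+(u_\e\cdot\nabla\tf,\psi)_\e\\
+\alpha(\ts-\tf,\varphi-\psi)_{\Ge}=(f^s_\e,\varphi)_{\Ge}+(f^f_\e,\psi)_{\Ge}
\end{multline}
for all $(\varphi,\psi)\in\Theta_\e$. The flow satisfies $\dive u_\e=0$, $u_\e=u_{\e,BC}$ on $\partial\Of$, $(p_\e,1)_\e=0$, and
\begin{equation}\label{eq:stokes}
(\mu(\tf)\nabla u_\e,\nabla v)_\e=(p_\e,\dive v)_\e\qquad\text{for all }v\in H^1_0(\Of)^d .
\end{equation}

\subsection{Assumptions on data}
Let $B=\Sigma\times(0,\gamma_0)$. The following assumptions are in force throughout. Two-scale convergence is recalled in Definition~\ref{def:ts}.
\begin{itemize}
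\item[(A1)] $\alpha,\kappa^f,\kappa^s$ are positive constants.
\item[(A2)] $\mu\colon\R\to[\underline\mu,\overline\mu]$ is continuous, where $0<\underline\mu\le\overline\mu<\infty$.
\item[(A3)] $\|\theta^s_{\e,0}\|_{\Os}+\|\theta^f_{\e,0}\|_\e\le C$.
\item[(A4)] $\|f^s_\e\|_{S\times\Ge}+\|f^f_\e\|_{S\times\Ge}\le C$.
\item[(A5)] $\uBC\in H^{1/2}(\partial B)^d$ is horizontal, equals a constant $\um$ on the bottom of $B$, and vanishes on the top. Moreover, $\int_{\partial B}\uBC\cdot n=0$ and $\uBC\cdot n\ge0$ on $\Sout\times(0,\gamma_0)$. We set $u_{\e,BC}(x)=\uBC(\tx,x_d/\e)$ for $x_d<\gamma_0\e$ and $u_{\e,BC}(x)=0$ otherwise.
\item[(A6)] $\chi_\e\theta^s_{\e,0}\wto\theta^s_0$ in $L^2(\Omega)$, and $\theta^f_{\e,0}$ two-scale converges to some $\theta^f_0\in L^2(\Sigma)$.
\item[(A7)] $f^s_\e$ and $f^f_\e$ two-scale converge to $f^s,f^f\in L^2(S\times\Sigma\times\Gamma)$.
\end{itemize}

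\begin{remark}
The assumptions of \cite{FE} imply these. There, $\mu$ is Lipschitz and the data are bounded in $L^\infty$. Assumption (A5) combines the lateral condition of \cite{FE} with the requirement made there that the complete boundary datum lies in $H^{1/2}$.
\end{remark}

\section{Analysis of the microscale model}\label{sec:micro}
\subsection{Auxiliary results}
We use the following textbook facts about a \emph{fixed} bounded, connected Lipschitz domain $D\subset\R^m$, $m\le3$. The space $H^1(D)$ embeds into $L^4(D)$, embeds compactly into $L^2(D)$, and has traces in $L^2(\partial D)$. If $q_D$ denotes the mean of $q$ and $E\subset\partial D$ has positive measure, Poincar\'e's inequalities read
\begin{equation}\label{eq:poincare}
\|q-q_D\|_D\le C\|\nabla q\|_D,\qquad \|q\|_D\le C(\|\nabla q\|_D+\|q\|_E)\qquad\text{for }q\in H^1(D).
\end{equation}
Finally, the divergence maps $H^1_0(D)^m$ onto the functions in $L^2(D)$ with mean zero \cite[Chapter~I, \S2]{GR}. Equivalently, Ne\v{c}as's inequality holds:
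\begin{equation}\label{eq:necas}
\|q-q_D\|_D\le C\sup\bigl\{(q,\dive w)_D: w\in H^1_0(D)^m,\ \|w\|_{H^1(D)}\le1\bigr\}\qquad\text{for }q\in L^2(D).
\end{equation}

To apply these facts in all cells at once, we use the unfolding
\[
\T\varphi(\tx,y)=\varphi\bigl(\e\lfloor\tx/\e\rfloor+\e y\bigr),\qquad\tx\in\Sigma,
\]
where $y$ ranges over $Z$, $Z^s$, $\Gamma$, or $Y'$ when $\varphi$ is defined on $\Of$, $\Os$, $\Ge$, or $\Sigma$, respectively. A change of variables gives
\begin{equation}\label{eq:unfold}
(\varphi,\psi)_\e=(\T\varphi,\T\psi)_{\Sigma\times Z},\qquad
(\varphi,\psi)_{\Ge}=(\T\varphi,\T\psi)_{\Sigma\times\Gamma},\qquad
\nabla_y\T\varphi=\e\T\nabla\varphi .
\end{equation}
Fix $\rho\in C_c^\infty(0,\gamma_0)$ with $\int\rho=1$. For $\varphi\in L^2(\Of)$, let $\varphi^\flat(\tx,z)=\varphi(\tx,\e z)$, $(\tx,z)\in B$, be its stretched restriction to the flat strip. The \emph{strip average} and the \emph{cell mean} of $\varphi$ are
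\[
M_\e\varphi(\tx)=\int_0^{\gamma_0}\rho(z)\varphi^\flat(\tx,z)\di z,\qquad
P_\e\varphi(\tx)=\frac1{|Z|}\int_Z\T\varphi(\tx,y)\di y .
\]
For $\varphi\in H^1(\Os)$, we discard the rough part and reflect: $R_\e\varphi(x)=\varphi(\tx,\e+|x_d-\e|)$ for $x\in\Omega$.

\begin{lemma}[Averages and traces]\label{lem:aux}\leavevmode
\begin{itemize}
\item[(i)] For $\varphi\in L^2(\Of)$, we have $\|\varphi-M_\e\varphi\|_\e\le C\|\varphi-P_\e\varphi\|_\e$. For $\varphi\in H^1(\Of)$,
\[
\|\varphi-P_\e\varphi\|_\e\le C\e\|\nabla\varphi\|_\e,\qquad
\|\varphi^\flat\|_{H^1(B)}+\|M_\e\varphi\|_{H^1(\Sigma)}+\|\varphi\|_{\Ge}\le C\|\varphi\|_{1,\e}.
\]
\item[(ii)] For $\varphi\in H^1(\Os)$,
\begin{align*}
\|R_\e\varphi\|_{H^1(\Omega)}+\|\T\varphi\|_{\Sigma\times Z^s}+\|\varphi\|_{\Ge}&\le C\|\varphi\|_{H^1(\Os)},\\
\|\nabla_y\T\varphi\|_{\Sigma\times Z^s}+\|\chi_\e\varphi-R_\e\varphi\|_\Omega&\le C\sqrt\e\,\|\varphi\|_{H^1(\Os)}.
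\end{align*}
\item[(iii)] $\T\psi\to\psi$ in $L^2(\Sigma\times Y')$ for $\psi\in L^2(\Sigma)$, and $\T\varphi\to\varphi|_\Sigma$ in $L^2(\Sigma\times\Gamma)$ for $\varphi\in H^1(\Omega)$. If $h_\e,h\in L^2(\Sigma)$ and $\T h_\e\wto h$ in $L^2(\Sigma\times Y')$, then $h_\e\wto h$ in $L^2(\Sigma)$. The same holds for square-integrable dependence on further variables, such as $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The operator $M_\e$ is uniformly bounded for $\|\cdot\|_\e$ and fixes functions of $\tx$. Hence $\varphi-M_\e\varphi=(\mathrm{id}-M_\e)(\varphi-P_\e\varphi)$ gives the first claim. The bounds on $\varphi^\flat$ and $M_\e\varphi$ follow from their definitions. The other two are the Poincar\'e and trace inequalities on $Z$, applied to $\T\varphi(\tx,\cdot)$ and integrated over $\Sigma$.

(ii) The bounds on $R_\e\varphi$ and $\nabla_y\T\varphi$ are changes of variables. On the face $E=\{y_d=2\}$ of $Z^s$, the function $\T\varphi$ is the unfolding of $R_\e\varphi|_\Sigma$, which is controlled by the trace inequality on $\Omega$. Now \eqref{eq:poincare} and the trace inequality on $Z^s$ bound $\T\varphi$ on $\Sigma\times Z^s$ and on $\Sigma\times\Gamma$. Lastly, $\chi_\e\varphi-R_\e\varphi$ vanishes for $x_d>\e$, so its norm is at most $2\|\varphi\|_{\Os\cap\{x_d<2\e\}}=2\sqrt\e\|\T\varphi\|_{\Sigma\times Z^s}$.

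(iii) The first two limits are uniform for smooth functions. They extend by density because the operators are uniformly bounded. For the last claim, use $(h_\e,\psi)_\Sigma=(\T h_\e,\T\psi)_{\Sigma\times Y'}$.
\end{proof}

\begin{lemma}[Wente's inequality]\label{lem:wente}
Let $m\le2$, $\varphi,\psi\in H^1(\R^m)$, and $w\in H^1(\R^m)^m$ with $\dive w=0$. Then
\[
\Bigl|\int_{\R^m}\varphi\,w\cdot\nabla\psi\Bigr|\le C\|w\|_{L^2}\|\varphi\|_{H^1}\|\psi\|_{H^1}.
\]
\end{lemma}
\begin{proof}
Since $H^1\subset L^4$, we may assume by density that $\varphi,\psi\in C_c^\infty(\R^m)$. In Fourier variables, the integral is a constant multiple of $\iint\hat\varphi(k)\hat\psi(l)\,\hat w(-k-l)\cdot l\di k\di l$. As $w$ is divergence-free,
\[
|\hat w(-k-l)\cdot l|=|\hat w(-k-l)\cdot k|\le|\hat w(-k-l)|\min(|k|,|l|).
\]
By the Cauchy--Schwarz inequality, the region $|k|\le|l|$ contributes at most
\[
\Bigl(\iint|\hat w(-k-l)|^2|k|^2|\hat\varphi(k)|^2\Bigr)^{1/2}\Bigl(\iint_{|k|\le|l|}|\hat\psi(l)|^2\Bigr)^{1/2}
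\le C\|w\|_{L^2}\|\nabla\varphi\|_{L^2}\Bigl(\int|l|^m|\hat\psi(l)|^2\Bigr)^{1/2},
\]
and $|l|^m\le1+|l|^2$. The region $|l|\le|k|$ is symmetric.
\end{proof}

\subsection{A priori estimates and existence}
By (A5) and the surjectivity of the divergence, $\uBC$ has a divergence-free extension $U\in H^1(B)^d$. As in \cite{BC}, put $U_\e(x)=(U_1,\dots,U_{d-1},\e U_d)(\tx,x_d/\e)$ for $x_d<\gamma_0\e$ and $U_\e=0$ otherwise. This field is divergence-free, has the boundary values $u_{\e,BC}$, and satisfies $\|U_\e\|_\e+\e\|\nabla U_\e\|_\e\le C$.

\begin{lemma}[Energy estimates]\label{lem:energy}
Every weak solution satisfies, for almost every $t$,
\[
\|u_\e\|_\e+\e\|\nabla u_\e\|_\e+\|\ts\|_{\Os}+\|\tf\|_\e\le C,\qquad
\int_S\bigl(\|\ts\|_{H^1(\Os)}^2+\|\tf\|_{1,\e}^2\bigr)\di t\le C .
\]
\end{lemma}
\begin{proof}
Testing \eqref{eq:stokes} with $u_\e-U_\e$ gives $\underline\mu\|\nabla u_\e\|_\e\le\overline\mu\|\nabla U_\e\|_\e\le C/\e$. Since $\T u_\e=0$ on $\Gamma$, \eqref{eq:poincare} yields $\|u_\e\|_\e\le C\e\|\nabla u_\e\|_\e$. Next, for $(\varphi,\psi)\in\Theta_\e$, the outflow condition gives
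\begin{equation}\label{eq:sign}
(u_\e\cdot\nabla\psi,\psi)_\e=\frac1{2\e}\int_{\partial\Of}u_{\e,BC}\cdot n\,\psi^2\ge0 .
\end{equation}
Test \eqref{eq:heat} with $\theta_\e$ and drop the nonnegative advection and exchange terms. By the trace bounds in Lemma~\ref{lem:aux},
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\bigl(\|\ts\|_{\Os}^2+\|\tf\|_\e^2\bigr)+\kappa^s\|\nabla\ts\|^2_{\Os}+\kappa^f\|\nabla\tf\|_\e^2\\
\le C\|f^s_\e\|_{\Ge}\|\ts\|_{H^1(\Os)}+C\|f^f_\e\|_{\Ge}\|\tf\|_{1,\e}.
\end{multline*}
The inequalities of Young and Gronwall complete the proof.
\end{proof}

\begin{lemma}[Pressure]\label{lem:pressure}
For almost every $t$, the scaled pressure $\pi_\e=\e^2p_\e$ satisfies $\|\pi_\e-P_\e\pi_\e\|_\e\le C\e$ and $\|\pi_\e\|_\e\le C$.
\end{lemma}
\begin{proof}
Put $\sigma_\e=\e\mu(\tf)\nabla u_\e$. Then $\|\sigma_\e\|_\e\le C$, and \eqref{eq:stokes} reads
\begin{equation}\label{eq:scaled}
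(\pi_\e,\dive v)_\e=\e(\sigma_\e,\nabla v)_\e\qquad\text{for all }v\in H^1_0(\Of)^d .
\end{equation}
Test functions supported in one cell give $(\T\pi_\e,\dive_yw)_Z=\e(\T\sigma_\e,\nabla_yw)_Z$ for $w\in H^1_0(Z)^d$ and almost every $\tx$. The first bound follows from \eqref{eq:necas} on $Z$. By Lemma~\ref{lem:aux}(i), also $\|\pi_\e-M_\e\pi_\e\|_\e\le C\e$.

Now take $v=\rho(x_d/\e)w(\tx)$ with $w\in H^1_0(\Sigma)^{d-1}$. This gives
\[
(M_\e\pi_\e,\dive w)_\Sigma=\e(\sigma_\e,\nabla v)_\e\le C\|w\|_{H^1(\Sigma)}.
\]
By \eqref{eq:necas} on $\Sigma$, there is a number $c=c_\e(t)$ with $\|M_\e\pi_\e-c\|_\Sigma\le C$. Since $\pi_\e$ has mean zero, $\|\pi_\e\|_\e\le\|\pi_\e-c\|_\e\le C$.
\end{proof}

We need the time derivative only against macroscopic test functions. Set
\[
\Hc=L^2(\Omega)\times L^2(\Sigma),\qquad X=H^1(\Omega)\times\{\psi\in H^1(\Sigma):\psi=0\text{ on }\Sin\}.
\]
The embeddings $X\subset\Hc\subset X'$ are dense and compact, and elements of $X$ restrict to elements of $\Theta_\e$. For $\varphi\in L^2(\Of)$, extended by zero, let $I_\e\varphi=\e^{-1}\int_0^\e\varphi\di x_d$. Thus $(I_\e\varphi,\psi)_\Sigma=(\varphi,\psi)_\e$ for $\psi\in L^2(\Sigma)$, and $\|I_\e\varphi\|_\Sigma\le\|\varphi\|_\e$.

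\begin{lemma}[Advection and time derivative]\label{lem:time}
For almost every $t$,
\begin{equation}\label{eq:adv}
|(u_\e\cdot\nabla\varphi,\psi)_\e|\le C\|\varphi\|_{1,\e}\|\psi\|_{H^1(\Sigma)}\qquad\text{for all }\varphi\in H^1(\Of),\ \psi\in H^1(\Sigma).
\end{equation}
Consequently, the heat content $a_\e=(\chi_\e\ts,I_\e\tf)$ is bounded in $C(\overline S;\Hc)\cap H^1(S;X')$.
\end{lemma}
\begin{proof}
Let $v=u_\e-U_\e\in H^1_0(\Of)^d$ and $r=\varphi-M_\e\varphi$, and let $w$ be the horizontal part of $I_\e v$. Since $\dive v=0$, integration by parts gives
\[
(u_\e\cdot\nabla\varphi,\psi)_\e=(U_\e\cdot\nabla\varphi,\psi)_\e-(wM_\e\varphi,\nabla\psi)_\Sigma-(vr,\nabla\psi)_\e .
\]
The first term is at most $\|U\|_{L^4(B)}\|\nabla\varphi\|_\e\|\psi\|_{L^4(\Sigma)}$ in absolute value.

For the second term, extend $v$ by zero to $\R^d$ and integrate $\dive v=0$ over $x_d$. This shows that $w\in H^1(\R^{d-1})^{d-1}$ is divergence-free, and $\|w\|_{L^2}\le\|v\|_\e\le C$. Lemma~\ref{lem:wente} gives the required bound once $M_\e\varphi$ and $\psi$ are extended from the fixed box $\Sigma$ to $\R^{d-1}$.

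For the third term, Lemmas~\ref{lem:energy} and~\ref{lem:aux}(i) give
\[
\|\T v\|_{L^2(\Sigma;H^1(Z))}\le C,\qquad
\|\T r\|_{L^2(\Sigma;H^1(Z))}\le\|r\|_\e+\e\|\nabla r\|_\e\le C\e\|\varphi\|_{1,\e}.
\]
As a function of $\tx$, $\T v$ is constant on cubes of measure $\e^{d-1}\ge\e^2$. Hence $\|\T v(\tx,\cdot)\|_{H^1(Z)}\le C/\e$ for all $\tx$, and the embedding $H^1(Z)\subset L^4(Z)$ yields
\[
\|vr\|_\e\le C\e^{-1}\|\T r\|_{L^2(\Sigma;H^1(Z))}\le C\|\varphi\|_{1,\e}.
\]
This proves \eqref{eq:adv}.

For $(\varphi,\psi)\in X$, the first two terms of \eqref{eq:heat} add up to $\langle\partial_ta_\e,(\varphi,\psi)\rangle$. By \eqref{eq:adv}, (A4), and Lemmas~\ref{lem:aux} and~\ref{lem:energy}, all other terms are bounded in $L^2(S;X')$. The bound in $C(\overline S;\Hc)$ follows from Lemma~\ref{lem:energy}, as $\theta_\e\in C(\overline S;L^2(\Omega))$.
\end{proof}

The next result is not used in the limit passage. We include it to show that the fixed-point argument of \cite{FE} also works without an $L^\infty$ bound.

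\begin{proposition}[Existence]\label{pro:existence}
For every $\e$, there is a weak solution.
\end{proposition}
\begin{proof}
Given $\zeta\in L^2(S\times\Of)$, the Lax--Milgram lemma and \eqref{eq:necas} on $\Of$ provide a unique velocity $u(\zeta)$ and pressure for the viscosity $\mu(\zeta)$. The velocity bound of Lemma~\ref{lem:energy} holds for every $\zeta$. With this velocity, the bilinear form in \eqref{eq:heat} is bounded on $\Theta_\e$ because $H^1\subset L^4$, and by \eqref{eq:sign} it is coercive up to an $L^2$ term. Such a linear parabolic problem has a unique solution $\theta(\zeta)$ \cite[Proposition~III.2.3]{Sh}. These solutions form a bounded subset of $L^2(S;\Theta_\e)\cap H^1(S;\Theta_\e')$, which is relatively compact in $L^2(S\times\Omega)$ by the Aubin--Lions lemma. If $\zeta_j\to\zeta$, dominated convergence gives
\[
\underline\mu\,\|\nabla u(\zeta_j)-\nabla u(\zeta)\|_{S\times\Of}\le\|(\mu(\zeta_j)-\mu(\zeta))\nabla u(\zeta)\|_{S\times\Of}\to0 .
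\]
So every weak limit point of $\theta(\zeta_j)$ solves the linear problem with velocity $u(\zeta)$ and equals $\theta(\zeta)$. Thus $\zeta\mapsto\theta^f(\zeta)$ is continuous with relatively compact range, and Schauder's theorem gives a fixed point.
\end{proof}

\section{Homogenization}\label{sec:hom}
\subsection{Two-scale convergence}
\begin{definition}[Two-scale convergence]\label{def:ts}
Functions $\varphi_\e$ on $S\times\Of$ \emph{two-scale converge} to $\varphi$ if $\T\varphi_\e\wto\varphi$ in $L^2(S\times\Sigma\times Z)$. The convergence is \emph{strong} if $\T\varphi_\e\to\varphi$ in this space. For functions on $S\times\Ge$, replace $Z$ by $\Gamma$. For initial data, omit $S$.
\end{definition}
For bounded sequences, this is the notion used in \cite{FE,NJ}. Indeed, the unfolding of a continuous periodic test function $\zeta(t,\tx,x/\e)$ converges uniformly to $\zeta$, and \eqref{eq:unfold} applies. We denote the lateral flux by $g(\tx)=\int_0^{\gamma_0}\uBC(\tx,z)\cdot n\di z$ for $\tx\in\partial\Sigma$.

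\begin{proposition}[Existence of limit functions]\label{pro:limit}
Every sequence of weak solutions with $\e\to0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] There is $(\theta^s,\theta^f)\in L^2(S;X)\cap H^1(S;X')$ with initial value $(\theta^s_0,\theta^f_0)$ such that
\begin{gather*}
\chi_\e\ts\to\theta^s\quad\text{and}\quad\chi_\e\nabla\ts\wto\nabla\theta^s\quad\text{in }L^2(S\times\Omega),\\
\T\tf\to\theta^f\quad\text{in }L^2(S\times\Sigma\times Z),\qquad
\partial_ta_\e\wto(\partial_t\theta^s,|Z|\partial_t\theta^f)\quad\text{in }L^2(S;X').
\end{gather*}
The traces of $\ts$ and $\tf$ on $\Ge$ two-scale converge to $\theta^s|_\Sigma$ and $\theta^f$.
\item[(ii)] $\nabla\tf$ two-scale converges to $\nabla\theta^f+\nabla_y\theta^f_1$ for some $\theta^f_1\in L^2(S\times\Sigma;H^1_\#(Z))$.
\item[(iii)] $u_\e$ and $\e\nabla u_\e$ two-scale converge to $u$ and $\nabla_yu$ for some $u\in L^\infty(S;L^2(\Sigma;H^1_\#(Z)^d))$ with $\dive_yu=0$, $u=0$ on $\Gamma$, and $u=\um$ on $\{y_d=0\}$. The field $\bar u=\int_Zu\di y$ is horizontal, and for almost every $t$,
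\begin{equation}\label{eq:div}
(\bar u,\nabla\psi)_\Sigma=(g,\psi)_{\partial\Sigma}\qquad\text{for all }\psi\in H^1(\Sigma).
\end{equation}
\item[(iv)] $\e^2p_\e$ two-scale converges to some $p\in L^\infty(S;L^2(\Sigma))$ with $\int_\Sigma p\di\tx=0$.
\end{itemize}
\end{proposition}
\begin{proof}
We extract subsequences without relabeling.

(i) \emph{Weak limits.} By Lemma~\ref{lem:energy}, $\T\tf$ converges weakly in $L^2(S\times\Sigma;H^1(Z))$. The limit $\theta^f$ does not depend on $y$, since $\nabla_y\T\tf\to0$. Lemma~\ref{lem:aux}(iii), with $t$ and $z$ as further variables, identifies the weak limit of $(\tf)^\flat$. Together with Lemma~\ref{lem:aux}(i), this gives
\begin{equation}\label{eq:flat}
(\tf)^\flat\wto\theta^f\qquad\text{in }L^2(S;H^1(B)).
\end{equation}
Let $\theta^s$ be a weak limit of $R_\e\ts$ in $L^2(S;H^1(\Omega))$. As $M_\e\tf$ vanishes on $\Sin$,
\[
b_\e:=(R_\e\ts,M_\e\tf)\wto b:=(\theta^s,\theta^f)\qquad\text{in }L^2(S;X).
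\]
The bounded sequences $\chi_\e\ts$ and $\chi_\e\nabla\ts$ agree with $R_\e\ts$ and $\nabla R_\e\ts$ for $x_d>\e$, so they converge weakly to $\theta^s$ and $\nabla\theta^s$. By Lemma~\ref{lem:aux}(ii), $\T\ts$ has a weak limit in $L^2(S\times\Sigma;H^1(Z^s))$ that is independent of $y$. On $\{y_d=2\}$, $\T\ts$ is the unfolding of $R_\e\ts|_\Sigma$, so this limit is $\theta^s|_\Sigma$ by Lemma~\ref{lem:aux}(iii). Taking traces on $\Gamma$ gives both limits on the interface.

\emph{Strong convergence.} The weak limit of $a_\e$ in $L^2(S;\Hc)$ is $a=(\theta^s,|Z|\theta^f)$, because $(I_\e\tf,\psi)_\Sigma=(\T\tf,\T\psi)_{\Sigma\times Z}$. By Lemma~\ref{lem:time}, $a_\e\wto a$ in $H^1(S;X')$. The same lemma shows that the $a_\e$ are equicontinuous with values in a compact subset of $X'$. Hence $a_\e\to a$ in $C(\overline S;X')$ by the Arzel\`a--Ascoli theorem, and (A6) gives the initial value. Now parts (i) and (ii) of Lemma~\ref{lem:aux} yield
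\begin{align*}
\|\chi_\e\ts\|_{S\times\Omega}^2+\|\T\tf\|_{S\times\Sigma\times Z}^2
&=\int_S(a_\e,b_\e)_{\Hc}\di t+O(\sqrt\e)\\
&\to\int_S(a,b)_{\Hc}\di t=\|\theta^s\|_{S\times\Omega}^2+\|\theta^f\|_{S\times\Sigma\times Z}^2 .
\end{align*}
The pair $(\chi_\e\ts,\T\tf)$ converges weakly and its norm converges, so it converges strongly.

(ii) For $i<d$ and $y\in F_i$, write $\delta_iw(y)=w(y+e_i)-w(y)$. A function $\varphi\in H^1(\Of)$ has matching traces on neighboring cells, so $\delta_i\T\varphi(\tx,y)=\T\varphi(\tx+\e e_i,y)-\T\varphi(\tx,y)$ whenever $\tx,\tx+\e e_i\in\Sigma$. Therefore
\begin{equation}\label{eq:per}
\T\varphi_\e\wto\varphi\ \text{ in }L^2(S\times\Sigma;H^1(Z))\quad\Longrightarrow\quad\e^{-1}\delta_i\T\varphi_\e\to\partial_{x_i}\varphi
\end{equation}
in the sense of distributions on $S\times\Sigma$ with values in $L^2(F_i)$. By Lemma~\ref{lem:aux}(i), the functions $w_\e=\e^{-1}(\T\tf-P_\e\tf)$ have a weak limit $w$ in $L^2(S\times\Sigma;H^1(Z))$. We have $\nabla_yw_\e=\T\nabla\tf$, and \eqref{eq:per} gives $\delta_iw=\partial_{x_i}\theta^f$. Thus $\theta^f_1=w-y\cdot\nabla\theta^f$ is periodic and has the required property.

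(iii) By Lemma~\ref{lem:energy}, $\T u_\e$ has a weak-$*$ limit $u$ in $L^\infty(S;L^2(\Sigma;H^1(Z)^d))$. It is periodic by \eqref{eq:per}, and it inherits its divergence and its values on $\Gamma_d$ from $\T u_\e$. In particular, $\bar u_d=\int_{\partial Z}y_d\,u\cdot n=0$. The divergence theorem gives $(u_\e,\nabla\psi)_\e=(g,\psi)_{\partial\Sigma}$ for $\psi\in H^1(\Sigma)$, and \eqref{eq:div} is the limit of this identity.

(iv) By Lemma~\ref{lem:pressure}, $\T\pi_\e$ and $P_\e\pi_\e$ have a common weak-$*$ limit $p$ in $L^\infty(S;L^2(\Sigma\times Z))$. It is independent of $y$ because $P_\e\pi_\e$ is, and it has mean zero because $\T\pi_\e$ does.
\end{proof}

\subsection{Homogenization limit}
Let $V=\{v\in H^1_\#(Z)^d:\dive v=0,\ v=0\text{ on }\Gamma_d\}$. The cell problems ask for $\omega_i\in H^1_\#(Z)/\R$ and $\xi_i\in V$, where $1\le i<d$, and for $\xi_0\in(1-y_d/\gamma_0)_+\um+V$, such that
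\begin{align}
(e_i+\nabla\omega_i,\nabla v)_Z&=0&&\text{for all }v\in H^1_\#(Z),\label{eq:cellheat}\\
(\nabla\xi_i,\nabla v)_Z=(e_i,v)_Z,\qquad(\nabla\xi_0,\nabla v)_Z&=0&&\text{for all }v\in V.\label{eq:cellflow}
\end{align}
They are uniquely solvable by the Lax--Milgram lemma. For $1\le i,j<d$, define
\[
\tilde\kappa_{ij}=\kappa^f\int_Z(e_i+\nabla\omega_i)\cdot e_j,\qquad
K_{ij}=\int_Z\xi_j\cdot e_i,\qquad
(\bar\xi_0)_i=\int_Z\xi_0\cdot e_i,\qquad
\bar f^{s,f}=\int_\Gamma f^{s,f}.
\]
By \eqref{eq:cellheat}, $\tilde\kappa_{ij}=\kappa^f(e_i+\nabla\omega_i,e_j+\nabla\omega_j)_Z$, so $\tilde\kappa$ is symmetric.

\begin{theorem}[Homogenized model]\label{thm:main}
Assume \textup{(A1)--(A7)}. The limit functions $(\theta^s,\theta^f,\bar u,p)$ of Proposition~\ref{pro:limit} satisfy $p\in L^\infty(S;H^1(\Sigma))$ and form a weak solution of the following problem. The temperatures start from $(\theta^s_0,\theta^f_0)$ and solve
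\begin{equation}\label{eq:macroheat}
\begin{aligned}
\partial_t\theta^s-\kappa^s\Delta\theta^s&=0&&\text{in }S\times\Omega,\\
\kappa^s\nabla\theta^s\cdot n&=0&&\text{on }S\times(\partial\Omega\setminus\Sigma),\\
\kappa^s\nabla\theta^s\cdot n&=\alpha|\Gamma|(\theta^f-\theta^s)+\bar f^s&&\text{on }S\times\Sigma,\\
|Z|\partial_t\theta^f-\dive(\tilde\kappa\nabla\theta^f-\bar u\theta^f)&=\alpha|\Gamma|(\theta^s-\theta^f)+\bar f^f&&\text{in }S\times\Sigma,\\
\tilde\kappa\nabla\theta^f\cdot n&=0&&\text{on }S\times\Sout,\\
\theta^f&=0&&\text{on }S\times\Sin.
\end{aligned}
\end{equation}
For almost every $t$, the flow solves
\begin{equation}\label{eq:darcy}
\bar u=\bar\xi_0-\frac{K\nabla p}{\mu(\theta^f)}\ \text{ and }\ \dive\bar u=0\ \text{ in }\Sigma,\qquad
\bar u\cdot n=g\ \text{ on }\partial\Sigma,\qquad\int_\Sigma p\di\tx=0 .
\end{equation}
\end{theorem}

The divergence and flux conditions in \eqref{eq:darcy} mean \eqref{eq:div}. The weak form of \eqref{eq:macroheat} is
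\begin{multline}\label{eq:weak}
\int_S\bigl(\langle\partial_t\theta^s,\varphi\rangle+|Z|\langle\partial_t\theta^f,\psi\rangle\bigr)\di t
+\kappa^s(\nabla\theta^s,\nabla\varphi)_{S\times\Omega}+(\tilde\kappa\nabla\theta^f,\nabla\psi)_{S\times\Sigma}\\
+(\bar u\cdot\nabla\theta^f,\psi)_{S\times\Sigma}+\alpha|\Gamma|(\theta^s-\theta^f,\varphi-\psi)_{S\times\Sigma}
=(\bar f^s,\varphi)_{S\times\Sigma}+(\bar f^f,\psi)_{S\times\Sigma}
\end{multline}
for all $(\varphi,\psi)\in L^2(S;X)$. The advection term is a Lebesgue integral when $\psi$ is bounded. We show that it is continuous in the norm of $L^2(S;H^1(\Sigma))$, which defines it for all $\psi$ by density.

\begin{remark}
Identities \eqref{eq:heat} and \eqref{eq:weak}, including the dual spaces for the time derivatives, are the weak formulations of \cite{FE}. We have read \eqref{eq:macroheat} off from \eqref{eq:weak}; a few signs differ from the strong form printed there. Since Proposition~\ref{pro:limit} applies to every subsequence, the theorem covers all limit functions considered in \cite{FE}.
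\end{remark}

The next two subsections prove the theorem. In them, $\zeta\in C_c^\infty(S\times\Sigma)$ is arbitrary, and $v^\e(x)=v(x/\e)$ for periodic $v$, so that $\T v^\e=v$.

\subsubsection{Limit procedure for the heat system}
\emph{Diffusion.} Let $v\in H^1_\#(Z)\cap L^\infty(Z)$. Test \eqref{eq:heat} with $(0,\e\zeta v^\e)$, integrate over $S$, and move the time derivative onto $\zeta$. By Lemmas~\ref{lem:aux} and~\ref{lem:energy}, all terms are $O(\e)$ except $\kappa^f\int_S(\nabla\tf,\zeta(\nabla v)^\e)_\e\di t$. In the limit,
\[
(\nabla\theta^f+\nabla_y\theta^f_1,\nabla v)_Z=0\qquad\text{almost everywhere in }S\times\Sigma.
\]
By truncation and separability, this holds for all $v\in H^1_\#(Z)$ outside one null set. Comparison with \eqref{eq:cellheat} gives $\nabla_y\theta^f_1=\sum_i\partial_{x_i}\theta^f\nabla\omega_i$. Hence, for $\psi\in L^2(S;H^1(\Sigma))$,
\[
\kappa^f\int_S(\nabla\tf,\nabla\psi)_\e\di t\to(\tilde\kappa\nabla\theta^f,\nabla\psi)_{S\times\Sigma}.
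\]

\emph{Advection.} For $\psi\in C^\infty(\overline{S\times\Sigma})$, integration by parts gives
\begin{align*}
\int_S(u_\e\cdot\nabla\tf,\psi)_\e\di t
&=-\int_S(\tf u_\e,\nabla\psi)_\e\di t+\bigl((\tf)^\flat,\psi\,\uBC\cdot n\bigr)_{S\times\partial B}\\
&\to-(\theta^f\bar u,\nabla\psi)_{S\times\Sigma}+(g,\theta^f\psi)_{S\times\partial\Sigma}
=(\bar u\cdot\nabla\theta^f,\psi)_{S\times\Sigma}.
\end{align*}
The limit uses the strong convergence of $\T\tf$ and \eqref{eq:flat}. The last equality is \eqref{eq:div} tested with $\theta^f\psi$. By \eqref{eq:adv}, the functionals of $\psi$ on the left are uniformly bounded on $L^2(S;H^1(\Sigma))$. So the limit functional extends continuously to this space, and the convergence holds on all of it. For bounded $\psi$, the extension is the Lebesgue integral, because $\bar u\cdot\nabla\theta^f\in L^1(S\times\Sigma)$ and $\psi$ has uniformly bounded smooth approximations.

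\emph{Remaining terms.} Test \eqref{eq:heat} with $(\varphi,\psi)\in L^2(S;X)$ and integrate over $S$. The time derivatives and the diffusion in the solid converge by Proposition~\ref{pro:limit}(i). After unfolding, each term on $\Ge$ pairs a weakly convergent temperature or source with a test function that converges strongly by Lemma~\ref{lem:aux}(iii). This proves \eqref{eq:weak}.

\subsubsection{Limit procedure for the Stokes system}
Since $\T\tf\to\theta^f$ in $L^2$, the uniformly bounded functions $\mu(\T\tf)$ converge to $\mu(\theta^f)$ in measure. Thus $\T\sigma_\e=\mu(\T\tf)\nabla_y\T u_\e\wto\mu(\theta^f)\nabla_yu$ in $L^2(S\times\Sigma\times Z)$. For $v\in V$, testing \eqref{eq:scaled} with $\zeta v^\e$ gives
\[
\int_S(\pi_\e,v^\e\cdot\nabla\zeta)_\e\di t=\int_S(\sigma_\e,\zeta(\nabla v)^\e)_\e\di t+O(\e).
\]
In the limit, we obtain the identity of distributions on $S\times\Sigma$
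\begin{equation}\label{eq:limitstokes}
-\nabla p\cdot\int_Zv\di y=\mu(\theta^f)(\nabla_yu,\nabla v)_Z .
\end{equation}
For $i<d$, the field $v=\rho(y_d)e_i$ belongs to $V$ and has integral $e_i$. Hence $p\in L^\infty(S;H^1(\Sigma))$. As $V$ is separable, \eqref{eq:limitstokes} holds for all $v\in V$ at almost every $(t,\tx)$. At such a point, the field
\[
u-\xi_0+\frac1{\mu(\theta^f)}\sum_{i=1}^{d-1}\partial_{x_i}p\;\xi_i
\]
belongs to $V$. By \eqref{eq:cellflow} and \eqref{eq:limitstokes}, its gradient in $y$ is orthogonal to $\nabla v$ for every $v\in V$, so the field vanishes. Integrating it over $Z$ gives the first equation in \eqref{eq:darcy}. The other conditions were established in Proposition~\ref{pro:limit}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}
The effective model of \cite{FE} follows from the energy estimates and classical inequalities on fixed domains. Two features of the problem make this possible. The flat strip below the roughness provides averages that replace extension and Bogovskii operators. The interface has dimension at most two, so incompressibility controls the advection term without a pointwise bound on the temperature.

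The uniform $L^\infty$ estimate and the conditional uniqueness theorems of \cite{FE} are separate results, which we neither use nor reprove. If the roughness touches the opposite wall, the flat strip disappears. That case lies outside both \cite{FE} and the present argument.

\begin{thebibliography}{99}
\bibitem{FE} T.~Freudenberg and M.~Eden, Analysis and simulation of a fluid-heat system in a thin, rough layer in contact with a solid bulk domain. arXiv:2406.02150.

\bibitem{BC} G.~Bayada and M.~Chambat, Homogenization of the Stokes system in a thin film flow with rapidly varying thickness. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} \textbf{23}, 205--234 (1989).

\bibitem{NJ} M.~Neuss-Radu and W.~J\"ager, Effective transmission conditions for reaction-diffusion processes in domains separated by an interface. \emph{SIAM J. Math. Anal.} \textbf{39}, 687--720 (2007).

\bibitem{DJO} P.~Donato, E.~Jose, and D.~Onofrei, Asymptotic analysis of a multiscale parabolic problem with a rough fast oscillating interface. \emph{Arch. Appl. Mech.} \textbf{89} (2019).

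\bibitem{GN} M.~Gahn and M.~Neuss-Radu, Effective interface laws for fluid flow and solute transport through thin reactive porous layers. \emph{J. Evol. Equ.} \textbf{25}, 33 (2025). arXiv:2409.16000.

\bibitem{FG} J.~Fabricius and M.~Gahn, Homogenization and dimension reduction of the Stokes problem with Navier-slip condition in thin perforated layers. \emph{Multiscale Model. Simul.} \textbf{21}, 1502--1533 (2023).

\bibitem{GRev} M.~Gahn and V.~Revnic, Homogenized limits of Stokes flow and advective transport in thin perforated domains. arXiv:2512.04782 (2025).

\bibitem{PW} J.~Pan and L.~Wang, Quantitative thermoviscous Darcy limits in periodic and bounded domains. arXiv:2610.09528 (2026).

\bibitem{W} H.~C.~Wente, An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.} \textbf{26}, 318--344 (1969).

\bibitem{T} L.~Tartar, Remarks on oscillations and Stokes' equation. In \emph{Macroscopic Modelling of Turbulent Flows}, Lecture Notes in Physics \textbf{230}, 24--31 (Springer, 1985).

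\bibitem{RS} G.~Raugel and G.~R.~Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions. \emph{J. Amer. Math. Soc.} \textbf{6}, 503--568 (1993).

\bibitem{CLS} J.~Casado-D\'iaz, M.~Luna-Laynez, and F.~J.~Su\'arez-Grau, A decomposition result for the pressure of a fluid in a thin domain and extensions to elasticity problems. \emph{SIAM J. Math. Anal.} \textbf{52}, 2201--2236 (2020).

\bibitem{M} A.~Moussa, Some variants of the classical Aubin--Lions lemma. \emph{J. Evol. Equ.} \textbf{16}, 65--93 (2016). arXiv:1401.7231.

\bibitem{CDG} D.~Cioranescu, A.~Damlamian, and G.~Griso, The periodic unfolding method in homogenization. \emph{SIAM J. Math. Anal.} \textbf{40}, 1585--1620 (2008).

\bibitem{GR} V.~Girault and P.-A.~Raviart, \emph{Finite Element Methods for Navier--Stokes Equations} (Springer, 1986).

\bibitem{Sh} R.~E.~Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations} (American Mathematical Society, 1997).
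\end{thebibliography}

\end{document}
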